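\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathbb O}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\End}{End}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\title{Annihilating fields and classical freeness\\ up to a change of level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every simple Lie algebra $\g$ we find a constant $c$ such that, for all $k$, every relation of the
PBW-graded vacuum module of level $ck$ follows from the annihilating fields of level $k$. For the
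orthogonal Lie algebras one may take $c=8$ in every rank. This is a partial result on classical freeness,
which is the same assertion with $c=1$. We also prove two necessary and sufficient conditions for
classical freeness.
\end{abstract}

\section{Introduction}

Let $L_k$ be the simple affine vertex algebra of a simple Lie algebra $\g$ at a positive integer level $k$.
If $x$ is a long root vector, the $(k+1)$-st power of its field vanishes on $L_k$. Meurman and Primc
\cite{MP} used these annihilating fields, their leading terms and the relations among them to construct
bases of standard modules for $\g=\mathfrak{sl}_2$. The method was developed for other Lie algebras in
\cite{P}.

The associated graded space $\gr L_k$ for the Poincar\'e--Birkhoff--Witt (PBW) filtration is a quotient
of a polynomial ring. The coefficients of the annihilating fields give relations in this quotient. They
generate all relations exactly when $L_k$ is {\em classically free}, that is, when $\gr L_k$ is the arc
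algebra $J_\infty R_k$ of Zhu's $C_2$-algebra $R_k=L_k/C_2(L_k)$.

Classical freeness was proved for $\mathfrak{sl}_2$ at all positive integer levels (see \cite{MP}, \cite{F},
\cite{EH}), for $\mathfrak{sp}_{2n}$ at all these levels by Linshaw and Song \cite{LS}, and for
$\mathfrak{sl}_n$ at level one by Kanade \cite{Ka}. It is hard to test, because a missing relation may have
large weight. In the counterexample of Arakawa and Dai \cite{AD} at an admissible level, the first missing
relation of the $W$-algebra under consideration has weight $45/2$.

I have not been able to decide whether $L_k$ is classically free for $\g=\so_N$. The main result of this
paper is a weaker statement, valid for all types, levels and conformal weights. It says that the missing
relations can always be absorbed by multiplying the level by a constant.

\medskip
\noindent{\bf Theorem A} {\em For every simple Lie algebra $\g$ there is a positive integer $c$ such that,
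for all $k\geq 1$, the identity map on generators induces surjections of differential algebras
$$\gr L_{ck}\longrightarrow J_\infty R_k\longrightarrow \gr L_k .$$
In particular $\ch L_k\leq \ch J_\infty R_k\leq \ch L_{ck}$ coefficientwise. One may always take
$c=2h^\vee\dim\g$. For $\g=\so_N$, $N\geq 5$, one may take $c=8$.}
\medskip

The second surjection is well known, and the content of the theorem is the first. I do not know an
earlier bound of this kind for general $\g$.

We work with the dual spaces, in the spirit of Feigin and Stoyanovsky \cite{FS}. The dual of
$J_\infty R_k$ consists of the polynomials having degree at most $k$ along certain lines. We extend such a
polynomial from $\g$ to a matrix algebra. There a leading term argument expresses it through minors of a
block Hankel matrix, and each minor comes from a matrix coefficient of a fermionic Fock space. The
combinatorial step is a dual form of the basis theorem of Trup\v{c}evi\'c \cite{T} for
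Feigin--Stoyanovsky type subspaces; we include a direct proof. A related passage to larger Lie algebras
was used for $C_2$-algebras in \cite{FFL}.

Section 3 concerns the case $c=1$. Theorem \ref{thmRed} shows that classical freeness at all levels is
equivalent to the absence of nilpotents in one graded ring. Theorem \ref{thmFirst} shows that, apart from
a condition on $\g$-types, a relation among relations has to be followed through only one step of the
PBW filtration.

\subsection{Vacuum modules and annihilating fields}

Normalize the invariant form on $\g$ by $(\theta,\theta)=2$ for the highest root $\theta$, and let $h^\vee$
be the dual Coxeter number. Let $\OO$ be the adjoint orbit of a highest root vector $x_\theta$. It contains
all long root vectors, it is stable under $\C^\times$, and it spans $\g$. Write $x(m)=x\otimes t^m$ and
$$\n=\g\otimes t^{-1}\C[t^{-1}],\qquad U=U(\n),\qquad S=S(\n).$$
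Both algebras are graded by the {\em weight}, $x(-m)$ having weight $m$. Let
$U_0\subset U_1\subset\cdots$ be the PBW filtration, so that $U_d/U_{d-1}=S^d$.

We identify $U$ with the universal vacuum module of level $k\in\Z_{\geq0}$. Its maximal submodule is
generated by the singular vector $x_\theta(-1)^{k+1}$ (see \cite{K}). Hence $L_k=U/I_k$, where $I_k$ is
the left ideal generated by $x(-1)^{k+1}$, $x\in\OO$. Put
$$x(z)=\sum_{n\geq0}x(-n-1)z^n .$$
If $T$ is the translation operator, then $e^{zT}x(-1)^{k+1}=x(z)^{k+1}$. So the coefficients of
$x(z)^{k+1}$, $x\in\OO$, lie in $I_k$. Let $J_k\subset S$ be the ideal generated by the same coefficients,
computed in $S$. Then
$$J_k\subset\gr I_k,\qquad \gr L_k=S/\gr I_k,\qquad J_\infty R_k=S/J_k .$$
The last equality holds because $R_k=S(\g)/(x^{k+1}\mid x\in\OO)$. In each weight the Li filtration is the
PBW filtration with a different indexing. Thus classical freeness means $J_k=\gr I_k$, and Theorem A
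means $\gr I_{ck}\subset J_k$.

\subsection{Dual spaces}

All duals are taken weight by weight. We identify $S^*$ with the ring $P$ of polynomial functions of a
sequence $X=(X_0,X_1,\ldots)$ in $\g$, by
$$F(X)=\Big\langle F,\exp\sum_{n\geq0}X_n(-n-1)\Big\rangle .$$
Then $S$ acts on $P$ by differential operators with constant coefficients. Set
$$A_k=(\gr I_k)^\perp,\qquad B_k=J_k^\perp,$$
so that $A_k\subset B_k$. For $x\in\g$ and $z\in\C$ let $x^z=(x,zx,z^2x,\ldots)$. The series $x(z)$ acts on
$P$ as the derivative in the direction $x^z$. Therefore
\begin{equation}\label{eqB}
B_k=\{F\in P\mid \deg_s F(X+sx^z)\leq k\ \text{ for all } X,\ x\in\OO,\ z\in\C\}.
\end{equation}

For $0\neq\varphi\in U^*$ let $d$ be the least integer with $\varphi(U_d)\neq0$, and let
$\ini(\varphi)\in P$ be the induced functional on $S^d$. By linear algebra in each weight, $A_k$ is spanned
by the polynomials $\ini(\varphi)$ with $\varphi(I_k)=0$.

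\begin{lemma}\label{lemMult}
We have $A_0=\C$, $1\in A_1$ and $A_kA_l\subset A_{k+l}$.
\end{lemma}
\begin{proof}
Since $\g\otimes t^{-1}$ generates $\n$, the ideal $I_0$ is the augmentation ideal, and it contains $I_1$.
This gives the first two statements.

The coproduct $\Delta$ makes $U^*$ a commutative algebra. It preserves the PBW filtration and induces the
coproduct of $S$. As $P$ is a domain, it follows that $\ini(\varphi\psi)=\ini(\varphi)\ini(\psi)$. By the
binomial formula, $\Delta(x(-1)^{k+l+1})$ lies in the left ideal $I_k\otimes U+U\otimes I_l$ for
$x\in\OO$. Hence $\varphi\psi$ vanishes on $I_{k+l}$ if $\varphi(I_k)=0$ and $\psi(I_l)=0$.
\end{proof}

\section{Block Hankel minors and vacuum modules}

Let $P'$ be the ring of polynomial functions of a sequence $M=(M_0,M_1,\ldots)$ of $N\times N$ matrices.
By analogy with (\ref{eqB}), put
$$C_k=\{F\in P'\mid \deg_sF(M+sE^z)\leq k\ \text{ for all } M,\ z,\text{ and } E\text{ of rank one}\}.$$
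Let $H(M)$ be the matrix with rows and columns indexed by positive integers and with entries
$$H(M)_{a+Ni,\;b+Nj}=(M_{i+j})_{ab},\qquad 1\leq a,b\leq N,\quad i,j\geq0 .$$
A {\em minor} will mean a minor of $H$ of any size, including the empty minor $1$. If $E=uv^T$, then
$H(E^z)$ has entries $u_az^i\cdot v_bz^j$, so it has rank one. Hence each minor lies in $C_1$, and each
product of $k$ minors lies in $C_k$.

\subsection{Colored partitions}

The variables of $P'$ are the entries $(M_n)_{ab}$. Such a variable occupies the positions $(p,q)$ of $H$
that are congruent to $(a,b+Nn)$ modulo $\Z(N,-N)$. We call any pair of integers in this class a
{\em representative} of the variable. For variables $\gamma,\gamma'$ write $\gamma<\gamma'$ if they have
representatives with $p<p'$ and $q<q'$. This is a strict partial order, since two representatives can be
shifted together and $p+q$ depends only on the variable.

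We regard a monomial as a colored partition, that is, as a multiset of variables. Different copies of one
variable are incomparable. A monomial is a {\em chain} if any two of its factors are comparable, and an
{\em antichain} if no two are. The {\em content} of $\prod_i(M_{n_i})_{a_ib_i}$ consists of the multiset
$\{a_i\}$, the multiset $\{b_i\}$ and the number $\sum n_i$. Define $\omega(\gamma)=(p+q)^2$ and extend
$\omega$ additively to monomials. We shall use the identity
\begin{equation}\label{eqSwap}
(p+q)^2+(p'+q')^2-(p+q')^2-(p'+q)^2=2(p'-p)(q'-q).
\end{equation}

\begin{lemma}\label{lemAnti}
An antichain has strictly smaller $\omega$ than every other monomial of the same content.
\end{lemma}
\begin{proof}
Suppose that a monomial has factors $\gamma<\gamma'$. Choose representatives with $0<p<p'$ and $0<q<q'$,
and replace these factors by the entries of $H$ in positions $(p,q')$ and $(p',q)$. The content is
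unchanged, and $\omega$ decreases by (\ref{eqSwap}). So every monomial that minimizes $\omega$ for a given
content is an antichain. It remains to show that an antichain is determined by its content.

Take the representatives $(p_i,q_i)$, $1\leq i\leq r$, with $1\leq p_i\leq N$. Number them so that
$p_1\leq\cdots\leq p_r$ and so that $q_i$ weakly decreases when $p_i$ stays the same. Incomparability
gives $q_1\geq\cdots\geq q_r$. Comparing $(p_r,q_r)$ with $(p_1+N,q_1-N)$ gives $q_r\geq q_1-N$.

The content determines the $p_i$, the multiset of residues of the $q_i$ modulo $N$, and $\sum q_i$. List
all integers in increasing order, repeating each as many times as its residue occurs among the $q_i$.
Since $q_1-q_r\leq N$, the numbers $q_r,\ldots,q_1$ are $r$ consecutive terms of this list. Moving such a
run one step to the right increases its sum by $N$. So the sum determines the run.
\end{proof}

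\subsection{Leading terms}

Order the monomials of $P'$ by $\omega$, and break ties by a fixed lexicographic order. This order is
multiplicative, and each monomial has finitely many predecessors. The {\em leading term} of a polynomial is
its largest monomial.

\begin{proposition}\label{propMinors}
The space $C_k$ is spanned by the products of $k$ minors.
\end{proposition}
\begin{proof}
Let $0\neq F\in C_k$ have leading term $\pi$. Then $F$ is annihilated by every coefficient, with respect to
$u,v,z$, of the operator
$$\Big(\sum_{a,b,n}u_av_bz^n\frac{\partial}{\partial(M_n)_{ab}}\Big)^{k+1}.$$
Such a coefficient has the form $D=\sum_\mu c_\mu\partial^\mu$, where $\mu$ runs over all monomials of
degree $k+1$ with one fixed content, and all $c_\mu$ are positive.

Suppose that an antichain $\alpha$ of degree $k+1$ divides $\pi$, and take $D$ with the content of
$\alpha$. The coefficient of $\pi/\alpha$ in $DF$ receives contributions only from the monomials
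$\pi\mu/\alpha$. For $\mu\neq\alpha$ these are larger than $\pi$ by Lemma \ref{lemAnti}, so they do not
occur in $F$. The contribution of $\mu=\alpha$ is nonzero, which contradicts $DF=0$.

Thus $\pi$ contains no antichain with $k+1$ factors. Dilworth's theorem says that a finite poset without an
antichain of size $k+1$ is a disjoint union of $k$ chains, some possibly empty. So $\pi$ is a product of
$k$ chains.

A chain has representatives with $0<p_1<\cdots<p_d$ and $0<q_1<\cdots<q_d$. It is the diagonal term of the
minor with these rows and columns. By (\ref{eqSwap}) every other permutation gives a term with smaller
$\omega$. Hence $\pi$ is the leading term of a product of $k$ minors. Subtract a multiple of this product
from $F$ and use induction on the leading term.
\end{proof}

\subsection{Matrix coefficients}

Let $V=\C^N$ be a faithful $\g$-module. Its Dynkin index is the positive integer $\ell$ with
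$\tr_V(xy)=\ell\,(x,y)$. The inclusion $\g\subset\End V$ gives a restriction map $P'\to P$.

\begin{lemma}\label{lemFock}
The restriction of any minor lies in $A_\ell$.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the charge zero part of the semi-infinite wedge space of $V[t,t^{-1}]$, with the vacuum
vector $|0\rangle$ corresponding to $V[t]$ (see \cite[Chapter 14]{K}). It is an integrable module of level
$\ell$ for the affine Lie algebra of $\g$, and $\g[t]\,|0\rangle=0$. Hence $I_\ell\,|0\rangle=0$.

Attach the vector $e_at^{-i-1}$ to the row $a+Ni$ of $H$, and the vector $e_bt^j$ to the column $b+Nj$. A
basis vector of $\mathcal F$ is obtained from $|0\rangle$ by choosing $d$ rows and $d$ columns, inserting
the vectors of the rows and removing the vectors of the columns. Grade $\mathcal F$ by $d$. Fix one such
basis vector, and for $w\in U$ let $\varphi(w)$ be its coefficient in $w|0\rangle$. Then
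$\varphi(I_\ell)=0$.

An element $\xi=\sum_nX_n(-n-1)$ of $\n$ preserves $t^{-1}V[t^{-1}]$. So it acts on $\mathcal F$ as
$\xi^0+\xi^+$, where $\xi^0$ preserves $d$ and $\xi^+$ raises it by one. The coefficient of $e_at^{-i-1}$
in $\xi(e_bt^j)$ is $(X_{i+j})_{ab}$. Therefore
$$\xi^+=\sum_{p,q}H(X)_{pq}\,\psi_p\psi^*_q,$$
where $\psi_p$ inserts the vector of row $p$ and $\psi_q^*$ removes the vector of column $q$. All the
operators $\psi_p,\psi_q^*$ anticommute.

It follows that $\varphi(U_{d-1})=0$, and that $\varphi(\xi^d/d!)$ is, up to sign, the minor of $H(X)$ with
the chosen rows and columns. So the restriction of this minor is either zero or $\pm\ini(\varphi)$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thmMain}
Let $V$ be a faithful $\g$-module of Dynkin index $\ell$, and let $\pr:\End V\to\g$ be a linear map which is
the identity on $\g$. Suppose that $\pr(E)$ is a sum of at most $r$ elements of $\OO$ for all $E$ in a
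Zariski dense set of matrices of rank one. Then for every $k\geq1$
$$B_k\subset A_{\ell rk},\qquad\text{equivalently}\qquad \gr I_{\ell rk}\subset J_k .$$
\end{theorem}
\begin{proof}
Let $F\in B_k$ and put $F'(M)=F(\pr M_0,\pr M_1,\ldots)$. Suppose that $\pr(E)=x_1+\cdots+x_m$ with
$x_i\in\OO$ and $m\leq r$. By (\ref{eqB}) the polynomial
$$F(X+s_1x_1^z+\cdots+s_mx_m^z)$$
has degree at most $k$ in each $s_i$. Setting all $s_i$ equal to $s$, we get
$\deg_sF'(M+sE^z)\leq rk$. This is a closed condition on $E$, so $F'\in C_{rk}$.

By Proposition \ref{propMinors}, $F'$ is a linear combination of products of $rk$ minors. The restriction
of $F'$ is $F$. Lemmas \ref{lemFock} and \ref{lemMult} now give $F\in A_{\ell rk}$.
\end{proof}

\noindent{\bf Proof of Theorem A.}
The adjoint module has index $2h^\vee$. Since $\g$ has a basis contained in $\OO$, Theorem \ref{thmMain}
applies with $r=\dim\g$ and any projection $\pr$.

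For $\g=\so_N$, $N\geq5$, take the vector module, which has index $2$, and $\pr(E)=(E-E^T)/2$. For general
$u,v$ the span of $u$ and $v$ is a nondegenerate plane. Hence $\pr(uv^T)$ is conjugate to a multiple of
$h_{\varepsilon_1+\varepsilon_2}+h_{\varepsilon_1-\varepsilon_2}$, the sum of the coroots of two long
roots. In $\mathfrak{sl}_2$ we have
$$\begin{pmatrix}2&0\\0&-2\end{pmatrix}=
\begin{pmatrix}1&1\\-1&-1\end{pmatrix}+\begin{pmatrix}1&-1\\1&-1\end{pmatrix},$$
and both summands are nilpotent. So the coroot of a long root is a sum of two elements of $\OO$. We may
therefore take $r=4$, which gives $c=8$. \qed

\section{Criteria for classical freeness}

\subsection{Nilpotent elements}

By Lemma \ref{lemMult}, $\mathcal A=\bigoplus_{k\geq0}A_k\tau^k$ is a subring of $P[\tau]$ containing
$\tau$, and $\mathcal A/\tau\mathcal A=\bigoplus_kA_k/A_{k-1}$, where $A_{-1}=0$. We first examine the
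linear and quadratic forms in $A_1$. We use Kostant's theorem that the ideal of the variety $\OO\cup\{0\}$
is generated by quadratic forms (see \cite{L}).

\begin{lemma}\label{lemQuad}
The space $A_1$ contains all linear forms. Let $\Omega\supset\C$ be an algebraically closed field, and let
$v=(v_0,v_1,\ldots)$ be a sequence in $\g\otimes\Omega$ at which all quadratic forms in $A_1$ vanish. Then
$v=0$, or $v=x^z$ with $x\in\OO(\Omega)$ and $z\in\Omega$.
\end{lemma}
\begin{proof}
The operators $y(m)$, $y\in\g$, $m\geq0$, preserve $I_1$ and each $U_d$. Dualizing their action on $S$, we
see that $A_1$ is stable under the derivations $D_{y,m}$ of $P$ given by $D_{y,m}X_n=[y,X_{n+m}]$.

The ideal $I_1$ is zero in weights $0$ and $1$, and in weight $2$ it is spanned by $x(-1)^2$, $x\in\OO$. So
$A_1$ contains the linear forms in $X_0$. Applying the $D_{y,m}$ gives all linear forms. Also $A_1$
contains every quadratic form $Q(X_0)$ that vanishes on $\OO$, in particular $(X_0,X_0)$. Applying
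$D_{y',m'}D_{y,m}$ to the latter, we get
\begin{equation}\label{eqQuad}
([y,v_m],[y',v_{m'}])+([y,[y',v_{m+m'}]],v_0)=0 .
\end{equation}

If $v_0=0$, then (\ref{eqQuad}) with $m'=m$ gives $(\ad v_m)^2=0$. By the Jacobson--Morozov theorem this
forces $v_m=0$.

Suppose that $v_0=x\neq0$. Then $x\in\OO(\Omega)$. The equations $(D_{y,m}Q)(v)=0$ say that $[y,v_m]$ lies in
the tangent space $[\g\otimes\Omega,x]$ for every $y$. Passing to orthogonal complements, we find that the
centralizer of $x$ centralizes $v_m$. This centralizer contains the nilradical of a Borel subalgebra, whose
only invariants in the adjoint module are the multiples of $x$. Hence $v_m=a_mx$, with $a_0=1$. Now
(\ref{eqQuad}) with $y'=y$ becomes
$$(a_ma_{m'}-a_{m+m'})\,([y,x],[y,x])=0 .$$
Take for $y$ the opposite element in an $\mathfrak{sl}_2$-triple containing $x$. We obtain $a_m=a_1^m$.
\end{proof}

The next proof starts from a standard observation, familiar from Hironaka's lemma on normality: a reduced
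principal divisor defines a discrete valuation at each of its generic points.

\begin{theorem}\label{thmRed}
The vertex algebras $L_k$ are classically free for all $k\geq1$ if and only if the ring
$\bigoplus_kA_k/A_{k-1}$ has no nonzero nilpotent elements.
\end{theorem}
\begin{proof}
For $0\neq F\in P$ let $\nu(F)$ be the degree in $s$ of $F(X+sx^z)$ for general $X$, $x\in\OO$ and $z$. Since
$\OO$ is irreducible, $\nu(F^r)=r\nu(F)$. If $A_k=B_k$ for all $k$, then by (\ref{eqB}) the ring has no
nonzero homogeneous nilpotents. Being graded, it is reduced.

Conversely, let $\mathcal A/\tau\mathcal A$ be reduced, and suppose that $F\in B_k$ and $F\notin A_k$. By
Lemmas \ref{lemMult} and \ref{lemQuad} we have $P=\bigcup_jA_j$. Let $K>k$ be minimal with $F\in A_K$. Then
$F\tau^K$ is nonzero in $\mathcal A/\tau\mathcal A$. So there is a prime $\mathfrak p$ of $\mathcal A$,
minimal over $\tau\mathcal A$, which does not contain $F\tau^K$.

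The localization of a reduced ring at a minimal prime is a field. Hence the local domain
$\mathcal A_{\mathfrak p}$ has maximal ideal $\tau\mathcal A_{\mathfrak p}$. Its $\tau$-adic completion has
a polynomial ring in one variable over the residue field as associated graded ring. It is therefore a
complete discrete valuation ring with uniformizer $\tau$, whether or not $\mathcal A$ is Noetherian. By
Cohen's theorem it embeds, as a $\C[\tau]$-algebra, in $\Omega[[\tau]]$ for an algebraically closed field
$\Omega$.

Inverting $\tau$ gives a homomorphism $P\to\Omega((\tau))$. It is evaluation at some sequence $X(\tau)$ in
$\g\otimes\Omega((\tau))$. Every element of $A_j$ has a pole of order at most $j$ at $X(\tau)$, and $F$ has
a pole of order exactly $K$.

Since linear forms lie in $A_1$, we can write $X(\tau)=\tau^{-1}v+Y(\tau)$, with $v$ constant and $Y(\tau)$
regular. If $Q\in A_1$ is a quadratic form, then $Q(v)$ is the coefficient of $\tau^{-2}$ in $Q(X(\tau))$,
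so it is zero. By Lemma \ref{lemQuad}, $v=0$ or $v=x^z$. The condition (\ref{eqB}) is a polynomial identity
on $\OO\times\C$, so it also holds over $\Omega$. Hence $F(Y(\tau)+sv)$ is a polynomial in $s$ of degree at
most $k$ with coefficients in $\Omega[[\tau]]$. Putting $s=\tau^{-1}$ gives $K\leq k$, a contradiction.
\end{proof}

\subsection{Relations among relations}

Fix $k\geq1$. Let $\mathcal R\subset U_{k+1}$ be the span of the coefficients of $x(z)^{k+1}$, $x\in\OO$, and
put
$$I^{(d)}=U_{d-k-1}\mathcal R\subset I_k\cap U_d,$$
where $U_j=0$ for $j<0$. These spaces are $\g$-stable, and the image of $I^{(d)}$ in $S^d$ is
$J_k\cap S^d$. An element of $I^{(d+1)}\cap U_d$ is a sum $\sum u_ir_i$ whose terms of top degree cancel.
In other words, it lifts a relation among the commutative relations. A priori one must follow such an
element through all lower degrees. The Casimir argument familiar from Lie algebra homology \cite{GL}
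reduces this to one degree.

\begin{theorem}\label{thmFirst}
The vertex algebra $L_k$ is classically free if and only if the following two conditions hold.
\begin{enumerate}
\item[(a)] $I^{(d+1)}\cap U_d\subset I^{(d)}+U_{d-1}$ for every $d$.
\item[(b)] In weight $w>0$, the $\g$-module $S/J_k$ has no irreducible component whose highest weight $\mu$
satisfies $(\mu,\mu+2\rho)=2(k+h^\vee)w$. Here $\rho$ is the Weyl vector of $\g$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $x_i$ and $x^i$ be dual bases of $\g$. If a vector $v$ of the vacuum module has weight $w$ and lies in
the isotypic component of highest weight $\mu$, the Sugawara formula gives
\begin{equation}\label{eqSug}
\big(2(k+h^\vee)w-(\mu,\mu+2\rho)\big)\,v=2\sum_{m>0}\sum_ix_i(-m)x^i(m)\,v .
\end{equation}

Suppose that $J_k=\gr I_k$. Then $I_k\cap U_d\subset I^{(d)}+U_{d-1}$, which gives (a). The module $L_k$ is
unitary \cite{K}. On it, the operator on the right of (\ref{eqSug}) is positive semidefinite, and its kernel
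consists of the vectors killed by all positive modes. Since $L_k$ is irreducible, such vectors have weight
zero. As $S/J_k$ and $L_k$ are isomorphic graded $\g$-modules, (b) follows.

Now assume (a) and (b). We prove $I_k\cap U_d=I^{(d)}$ in weight $w$, by induction on $w$ and, for fixed
$w$, on $d$. Both sides vanish if $w=0$ or $d=0$. Let $v\in I_k\cap U_d$ have weight $w>0$. We may assume
that $v$ lies in one isotypic component. We claim that $v\in I^{(d)}+U_{d-1}$.

If the scalar in (\ref{eqSug}) is zero, then by (b) the image of $v$ in $S^d$ lies in $J_k$, and the claim
follows. Suppose that the scalar is nonzero. The vectors $x^i(m)v$ lie in $I_k\cap U_d$ and have smaller
weight, so they lie in $I^{(d)}$. By (\ref{eqSug}) we get $v\in I^{(d+1)}\cap U_d$, and the claim follows
from (a).

Write $v=v'+v''$ with $v'\in I^{(d)}$ and $v''\in U_{d-1}$. Then $v''\in I_k\cap U_{d-1}$, so
$v''\in I^{(d-1)}$ by induction on $d$. Thus $v\in I^{(d)}$. Passing to associated graded spaces gives
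$\gr I_k=J_k$.
\end{proof}

\begin{thebibliography}{FFL}
\bibitem[AD]{AD} T. Arakawa and X. Dai, {\em A counterexample to classical freeness at a boundary admissible
level}, arXiv:2612.24660.
\bibitem[EH]{EH} J. van Ekeren and R. Heluani, {\em Chiral homology of elliptic curves and the Zhu algebra},
Comm. Math. Phys. 386 (2021), 495--550.
\bibitem[F]{F} E. Feigin, {\em The PBW filtration}, Represent. Theory 13 (2009), 165--181.
\bibitem[FFL]{FFL} B. Feigin, E. Feigin and P. Littelmann, {\em Zhu's algebras, $C_2$-algebras and abelian
radicals}, J. Algebra 329 (2011), 130--146.
\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, {\em Quasi-particles models for the representations of Lie
algebras and geometry of flag manifold}, arXiv:hep-th/9308079.
\bibitem[GL]{GL} H. Garland and J. Lepowsky, {\em Lie algebra homology and the Macdonald--Kac formulas},
Invent. Math. 34 (1976), 37--76.
\bibitem[K]{K} V. G. Kac, {\em Infinite dimensional Lie algebras}, third edition, Cambridge University
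Press, 1990.
\bibitem[Ka]{Ka} S. Kanade, {\em Classical freeness of $\widehat{\mathfrak{sl}}_n$ at level $1$ via
combinatorics}, arXiv:2606.19234.
\bibitem[L]{L} W. Lichtenstein, {\em A system of quadrics describing the orbit of the highest weight
vector}, Proc. Amer. Math. Soc. 84 (1982), 605--608.
\bibitem[LS]{LS} A. Linshaw and B. Song, {\em Cosets of free field algebras via arc spaces}, Int. Math.
Res. Not. (2024).
\bibitem[MP]{MP} A. Meurman and M. Primc, {\em Annihilating fields of standard modules of
$\mathfrak{sl}(2,\C)^{\sim}$ and combinatorial identities}, Mem. Amer. Math. Soc. 137 (1999), no. 652.
\bibitem[P]{P} M. Primc, {\em Generators of relations for annihilating fields}, in: Kac--Moody Lie algebras
and related topics, Contemp. Math. 343 (2004).
\bibitem[T]{T} G. Trup\v{c}evi\'c, {\em Combinatorial bases of Feigin--Stoyanovsky's type subspaces of
higher-level standard $\tilde{\mathfrak{sl}}(\ell+1,\C)$-modules}, J. Algebra 322 (2009), 3744--3774.
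\end{thebibliography}
\end{document}
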